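\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}
\DeclareMathOperator{\dimaff}{dim_{\mathsf{aff}}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\newcommand{\iii}{\mathtt{i}}
\newcommand{\jjj}{\mathtt{j}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\LL}{\mathscr{L}}

\title[Domination and the affinity dimension]{Domination is the threshold for fast approximation of the planar affinity dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
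\begin{abstract}
I.~D.~Morris showed that the affinity dimension of a dominated affine iterated function system can be approximated with super-exponential speed, and predicted that in the plane no weaker open hypothesis allows this. We prove a dichotomy which confirms this prediction, under the exponential time hypothesis, for all open conditions on orientation-preserving systems of dimension less than two which are inherited by iterates. If such a condition implies domination then $b$ binary digits of the dimension can locally be found in time polynomial in $b$. Otherwise the problem is $\#\mathsf{P}$-hard, with a fixed number of maps, and under the same hypothesis it requires time $\exp(cb/\log^3b)$. With randomised reductions we obtain hardness on every open subset of a large explicit region of parameter space. We also show that computing the Hausdorff dimension of a strongly separated planar self-affine set with six maps is $\#\mathsf{P}$-hard.
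\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and context}
Let $\A=(A_1,\ldots,A_N)$ be a tuple of invertible real $2\times2$ matrices which contract a common norm, where $N\geq2$. For a word $\iii=i_1\cdots i_n$ write $|\iii|=n$ and $A_\iii=A_{i_1}\cdots A_{i_n}$. Let $\varphi^s(A)$ be equal to $\|A\|^s$ for $0\leq s\leq1$, to $\|A\|^{2-s}|\det A|^{s-1}$ for $1\leq s\leq2$, and to $|\det A|^{s/2}$ for $s\geq2$. The \emph{affinity dimension} $\dimaff\A$, introduced by K.~Falconer \cite{Fa88}, is the unique zero of the decreasing function
\[P(\A;s):=\lim_{n\to\infty}\frac1n\log\sum_{|\iii|=n}\varphi^s(A_\iii).\]
B.~B\'ar\'any, M.~Hochman and A.~Rapaport \cite{BHR} proved that, under mild separation and irreducibility conditions, it equals the Hausdorff dimension of the attractor of the maps $x\mapsto A_ix+v_i$. See \cite{LPZ} for recent results in higher dimensions. This article concerns the cost of evaluating the formula.

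The affinity dimension is continuous in $\A$ \cite{FS} and is computable in principle \cite{Mo16}. A fast method was found for certain positive matrices by M.~Pollicott and P.~Vytnova \cite{PV}, and was extended by I.~D.~Morris to dominated tuples in all dimensions. Recall that $\A$ is \emph{dominated} if the singular values satisfy $\sigma_2(A_\iii)\leq C\theta^{|\iii|}\sigma_1(A_\iii)$ for all $\iii$, for some $C>0$ and $\theta<1$. In the plane his result is as follows.

\begin{theorem}[\cite{Mo}]\label{th:morris}
If $\A$ is dominated and $\dimaff\A\in(0,1)\cup(1,2)$, then there are numbers $s_n$, determined explicitly by the eigenvalues of the products of length at most $n$, such that $|s_n-\dimaff\A|=O(\exp(-\gamma n^2))$ for some $\gamma>0$.
\end{theorem}

Thus $b$ binary digits can be obtained from $\exp(O(\sqrt b))$ matrix products. In \cite[\S8]{Mo} Morris observed that his transfer operators cannot be constructed without domination, and expressed the belief that domination is the weakest open condition under which a theorem of this type holds. We will show that the obstruction applies to every algorithm.

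The hardness results of \cite{TB,JP} for growth rates of matrix products use singular matrices or matrices of unbounded size. For $2\times2$ matrices, deciding whether some product is zero is NP-hard \cite{BHP} and has recently been shown to be undecidable \cite{QSDL}. That question amounts to the vanishing of a single entry of a product, and such vanishing is also the source of hardness here. Our task is to detect it through a continuous function of boundedly many invertible matrices, confined to a prescribed open set.

\subsection{Ellipticity and iteration}
We work with matrices in the group $GL_2^+(\R)$ of matrices with positive determinant. Let $\mathcal C_N$ be the open set of contracting $N$-tuples of such matrices with $\sum_i\det A_i<1$. This inequality means that $\dimaff\A<2$; when it fails, the dimension solves the elementary equation $\sum_i(\det A_i)^{s/2}=1$. Let $\mathcal C$ be the disjoint union of the sets $\mathcal C_N$, $N\geq2$.

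The \emph{$k^{\mathrm{th}}$ iterate} of $\A$ is the tuple $(A_\iii)_{|\iii|=k}$. Passing to an iterate changes neither the attractor of an iterated function system, nor its affinity dimension, nor whether it is dominated.

A matrix is \emph{elliptic} if its eigenvalues are not real, and \emph{hyperbolic} if they have distinct moduli. A tuple is \emph{strongly irreducible} if it preserves no finite union of lines. We write $A\propto B$ if $A$ is a nonzero multiple of $B$. By a theorem of A.~Avila (see \cite{Yo} and \cite[\S1]{ABY}), every non-dominated tuple in $GL_2^+(\R)^N$ is a limit of tuples which have an elliptic product.

\subsection{The main theorems}
Let $U\subseteq\mathcal C_N$ be open. A \emph{query of size $b$ in $U$} is a rational tuple $\A\in U$ whose numerators and denominators have at most $b$ bits. An \emph{answer} is a rational number of $O(b)$ bits within $2^{-b}$ of $\dimaff\A$. All algorithms are allowed to depend on $U$.

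\begin{definition}
We call $U$ \emph{tractable} if its queries can be answered in time polynomial in their size. We call $U$ \emph{hard} if some polynomial-time algorithm, given answers to queries in $U$ of size $O(m\log^3m)$, counts the satisfying assignments of any $3$-CNF formula with $m$ clauses. We call $U$ \emph{hard with randomisation} if a randomised algorithm does this with probability at least $2/3$.
\end{definition}

On a hard set, answering queries is $\#\mathsf P$-hard \cite{Va}. The \emph{exponential time hypothesis} is equivalent, by \cite{IPZ}, to the existence of $c>0$ such that satisfiability of these formulas cannot be decided in time $O(2^{cm})$. It therefore implies that queries in a hard set cannot be answered in time $O(\exp(c'b/\log^3b))$, for some $c'>0$. The randomised form of the hypothesis gives the same conclusion for sets which are hard with randomisation.

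\begin{theorem}\label{th:main}
Let $\mathcal U\subseteq\mathcal C$ be open and closed under passing to iterates.
\begin{enumerate}[(i)]
\item If every tuple in $\mathcal U$ is dominated, then every tuple in $\mathcal U$ has a tractable neighbourhood.
\item Otherwise $\mathcal U$ contains a tuple every neighbourhood of which is hard.
\end{enumerate}
\end{theorem}

Part (i) follows from known methods of polynomial approximation \cite{He,BS} and is included for completeness. The new assertion is (ii). Its proof also gives:

\begin{theorem}\label{th:hausdorff}
It is $\#\mathsf P$-hard to compute to within $2^{-b}$ the Hausdorff dimension of the attractor of six strongly separated invertible affine contractions of $\R^2$ with $b$-bit rational coefficients. Under the exponential time hypothesis there is $c>0$ such that this cannot be done in time $O(\exp(cb/\log^3b))$.
\end{theorem}

The hard instances are not confined to special parameters. For $N\geq9$ let $\mathcal R_N$ be the open set of $\A\in\mathcal C_N$ such that, after relabelling, $A_1$ is hyperbolic and some product of $A_1,\ldots,A_{N-7}$ is elliptic. It contains every tuple in $\mathcal C_N$ which has both a hyperbolic and an elliptic entry.

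\begin{theorem}\label{th:everywhere}
Every nonempty open subset of $\mathcal R_N$ is hard with randomisation.
\end{theorem}

The constants in Theorem \ref{th:morris} depend on the tuple, so we should also consider algorithms designed for one tuple only. Call $\A$ \emph{fast} if some algorithm, which may request approximations to the entries of $\A$, computes $\dimaff\A$ to within $2^{-b}$ in time $O(\exp(b/\log^4b))$. This allows for any method which achieves error $O(\exp(-n^{1+c}))$ with $\exp(O(n))$ work, where $c>0$.

\begin{corollary}\label{co:baire}
Under the randomised exponential time hypothesis the fast tuples form a meagre subset of $\mathcal R_N$. Moreover, if $\mathcal U\subseteq\mathcal C$ is open, is closed under passing to iterates and consists of fast tuples, then every tuple in $\mathcal U$ is dominated.
\end{corollary}

\section{Overview of the method and statement of the main technical theorem}

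Multiplying the matrices by scalars amounts to giving them weights in the sum which defines the pressure. The pressure is analytic in these weights. Its values on a small open set therefore determine its Taylor coefficients at the point where all of the weight lies on one hyperbolic matrix, and this continuation loses only a constant proportion of the digits.

The Taylor coefficients are essentially sums of terms $|a(\iii)|^\alpha$, where $0<\alpha<1$ and
\[a(\iii):=e_1^\top A_\iii e_1.\]
When one matrix is moved by $\delta$, a word with $a(\iii)=0$ contributes a change of order $\delta^\alpha$, whereas a word with $a(\iii)$ not too small contributes a change of order $\delta$. We can thus count the words with $a(\iii)=0$, and we arrange that these encode satisfying assignments. The main difficulty is to control all the other words, in which the letters occur in arbitrary order and the hyperbolic matrix occurs in very long runs, while using only $O(m\log^3m)$ digits.

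Call a rational tuple $\B\in GL_2^+(\R)^N$ \emph{adapted} to $U$ if it is strongly irreducible, if $B_1=\diag(1,\mu)$ with $0<\mu<1$, and if $(c_1B_1,\ldots,c_NB_N)\in U$ for some nonzero real numbers $c_i$. The \emph{content} $\kappa(\iii)\in\mathbb Z_{\geq0}^{N-1}$ of a word records the numbers of occurrences of the letters $2,\ldots,N$. Contents are compared coordinatewise.

\begin{theorem}\label{th:tech}
Let $\B$ be adapted to an open set $U\subseteq\mathcal C_N$. There exist a rational $\alpha\in(0,1)$, a neighbourhood $V$ of $\B$ and $C>0$ with the following properties. Let $\ell\geq C$ be an integer and let $\kk=(k_2,\ldots,k_N)$ be a content with $k_N=1$ and $\sum k_i\leq\ell$. Let $W_\kk$ be the set of words of length $\ell^3$ or $\ell^3+1$ which contain the letter $N$ and satisfy $\kappa(\iii)\leq\kk$. Then for each $\A\in V$ with $A_1=B_1$ there are real numbers $(\gamma_\iii)_{\iii\in W_\kk}$, independent of $A_N$, such that:
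\begin{enumerate}[(i)]
\item Both $\#W_\kk$ and $\sum|\gamma_\iii|$ are at most $\ell^{C\ell}$.
\item If $\kappa(\iii)=\kk$, then $\gamma_\iii=1$ when $|\iii|=\ell^3+1$ and $\gamma_\iii=-1$ when $|\iii|=\ell^3$.
\item If $\ell\leq b\leq\ell^2$ and $\A$ is rational with entries of at most $b$ bits, then
\[\Phi_\kk(\A):=\sum_{\iii\in W_\kk}\gamma_\iii|a(\iii)|^\alpha\]
can be computed from $(\A,\kk,\ell,b)$ to within $2^{-b}$, in time polynomial in $b$, using queries in $U$ of size at most $Cb$.
\end{enumerate}
\end{theorem}

In \S\ref{se:digits} we encode formulas by binary expansions. Theorem \ref{th:tech} is prepared in \S\ref{se:prelim} and proved in \S\ref{se:tech}. Theorems \ref{th:main} and \ref{th:everywhere} are proved in \S\ref{se:main} and \S\ref{se:everywhere}, and Theorem \ref{th:hausdorff} in \S\ref{se:examples}. Formulas of bounded size can be treated by exhaustion, so we always assume that $m$ is large.

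\section{Binary expansions with five digits}\label{se:digits}

Since the number of matrices is fixed, a formula must be stored in boundedly many numbers. Suppose that $d_0=0$ and that positive integers $d_1,\ldots,d_4,t,p,q$ are given. An \emph{expansion} is a finitely supported sequence $\omega\in\{0,\ldots,4\}^{\mathbb Z}$ with at most $p$ entries in $\{1,2\}$ and at most $q$ entries in $\{3,4\}$. Its value is $\val\omega:=\sum_j2^jd_{\omega_j}$. It is a \emph{solution} if $\val\omega=t$.

\begin{proposition}\label{pr:digits}
From a $3$-CNF formula with $m$ clauses one can compute in polynomial time integers $L=O(m\log^2m)$, $p,q$ and $d_1,\ldots,d_4,t<2^{9L}$, with $m\leq L$ and $p+q\leq L$, such that:
\begin{enumerate}[(i)]
\item The solutions are in bijection with the satisfying assignments. Each is supported in $[0,L)$ and has exactly $p$ entries in $\{1,2\}$ and $q$ in $\{3,4\}$.
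\item Every other expansion satisfies $|\val\omega-t|\geq1$.
\end{enumerate}
\end{proposition}
\begin{proof}
We may assume that every variable occurs and that each clause has three literals, possibly repeated. We first reduce the number of different shapes of constraint by routing, a device familiar from probabilistically checkable proofs \cite{PS}.

Number the occurrences of literals $0,\ldots,3m-1$, clause by clause, and let $h$ be least such that $2^h\geq3m$. Let $\pi$ be a permutation of $\{0,\ldots,2^h-1\}$ which cycles the occurrences of each variable. By a theorem of Bene\v s \cite{Be} we can write $\pi=\pi_{2h-1}\cdots\pi_1$ in polynomial time, where each $\pi_a$ alters at most one binary digit of its argument.

For each occurrence $i$ put $i_0=i$ and $i_a=\pi_a(i_{a-1})$. Introduce unknowns $z_{a,i_a}\in\{0,1\}$ for $0\leq a<2h$, where $z_{0,i}$ represents the truth value of the literal at $i$. Impose $z_{a,i_a}+z_{a-1,i_{a-1}}=1$ for $a\geq1$, so that $z_{2h-1,\pi(i)}=1-z_{0,i}$. If the literals at $i$ and $\pi(i)$ are equal, impose $z_{2h-1,\pi(i)}+z_{0,\pi(i)}=1$. If they are opposite, introduce $z_{2h,\pi(i)}$ and impose
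\[z_{2h,\pi(i)}+z_{2h-1,\pi(i)}=z_{2h,\pi(i)}+z_{0,\pi(i)}=1.\]
Finally require that the three unknowns of each clause have sum at least $1$. The solutions of this system correspond bijectively to satisfying assignments.

Rename $z_{a,i}$ as $z_v$, where $v=2^ha+i<M:=(2h+1)2^h$, and put $z_v=0$ for all unused integers $v$. Every constraint concerns one of the sums
\[s_{v,k}:=\sum_{r\in E_k}z_{v-r}\qquad(0\leq v<2M,\ 0\leq k<J),\]
where $J=O(h)$ and $E_0,\ldots,E_{J-1}$ are the set $\{0,1,2\}$ and the sets $\{0,r\}$ with $r$ of the form $2^h$, $2^h\pm2^e$ $(0\leq e<h)$, $(2h-1)2^h$ or $2h\cdot2^h$. Write the system as $s_{v,k}+y_{v,k}=\tau_{v,k}$ for all $(v,k)$, as follows. For a two-term constraint take $y_{v,k}=0$ and $\tau_{v,k}=1$. In all other cases let $y_{v,k}\in\{0,1,2,3\}$ be a new unknown, with $\tau_{v,k}=4$ for a clause and $\tau_{v,k}=3$ where there is no constraint. The new unknowns are determined by the old. Put
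\begin{gather*}
X=\sum_vz_v8^{Jv},\qquad Y=2\sum_{v,k}y_{v,k}8^{Jv+k},\\
g=2\sum_k\sum_{r\in E_k}8^{Jr+k},\qquad t_0=2\sum_{v,k}\tau_{v,k}8^{Jv+k}.
\end{gather*}
Since $s_{v,k}+y_{v,k}<8$, the system is equivalent to the single equation $gX+Y=t_0$. Let $L=6JM$, so that $g,t_0<2^{L+1}$. The numbers $Y$ and $X$ range freely over the integers whose binary ones lie in certain disjoint sets $I,I'\subseteq[0,L)$ respectively.

Let $p=\#I$, $q=\#I'$ and $t_1=\sum_{j\in I}2^j+(1+2^L)\sum_{j\in I'}2^j$. Define
\[d_1=2^{6L},\quad d_2=d_1+1,\quad d_3=2^{6L}(1+2^L),\quad d_4=d_3+g,\quad t=2^{6L}t_1+t_0.\]
For any expansion we have $\val\omega=2^{6L}y+y'$, where
\[y=\sum_{\omega_j\in\{1,2\}}2^j+(1+2^L)\sum_{\omega_j\in\{3,4\}}2^j,\qquad y'=\sum_{\omega_j=2}2^j+g\sum_{\omega_j=4}2^j\in[0,gy].\]
A sum of $n$ powers of two has at most $n$ binary ones, with equality only when the powers are distinct. Now $y$ is a sum of at most $p+2q\leq2L$ powers of two, and the integer $t_1<2^{2L}$ has exactly $p+2q$ ones. So $y\notin(t_1,t_1+1)$, and the fractional part of $y$ is at most $1-2^{-2L}$. If $y>t_1$ it follows that $\val\omega-t\geq2^{6L}-t_0\geq1$. If $y<t_1$ it follows that $t-\val\omega\geq2^{4L}-gt_1\geq1$.

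If $y=t_1$, then the powers of two making up $y$ are precisely the binary ones of $t_1$. If $\omega_j\in\{3,4\}$ then both $j$ and $j+L$ are positions of such ones, which forces $j\in I'$. Hence the entries in $\{3,4\}$ occupy exactly $I'$ and those in $\{1,2\}$ exactly $I$. These expansions correspond bijectively to the pairs $(X,Y)$, and for them $\val\omega-t$ is the integer $gX+Y-t_0$.
\end{proof}

\section{Operator-theoretic and analytic preliminaries}\label{se:prelim}

\subsection{Analyticity in the weights}
Fix $\alpha\in(0,1)$. For $x\in\mathbb C^N$ write $x_\iii=x_{i_1}\cdots x_{i_n}$, and let $x^0=(1,0,\ldots,0)$. Define
\[Z_n(x):=\sum_{|\iii|=n}x_\iii|a(\iii)|^\alpha,\qquad\lambda(\A,x):=\lim_{n\to\infty}\Big(\sum_{|\iii|=n}x_\iii\|A_\iii\|^\alpha\Big)^{1/n},\]
the latter only for non-negative $x$.

\begin{proposition}\label{pr:spectral}
Let $\B\in GL_2^+(\R)^N$ be strongly irreducible with $B_1=\diag(1,\mu)$, $0<\mu<1$, and let $x^*\in(0,\infty)^N$. There exist a neighbourhood $V$ of $\B$, a neighbourhood $\Omega\subset\mathbb C^N$ of the segment $[x^0,x^*]$, and uniformly bounded holomorphic functions $F_\A\colon\Omega\to\mathbb C$ for $\A\in V$, such that:
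\begin{enumerate}[(i)]
\item $F_\A(x)=\log\lambda(\A,x)$ for non-negative $x\in\Omega$, and $(\A,x)\mapsto F_\A(x)$ is continuous at $(\B,x^*)$.
\item There are $\rho,\theta\in(0,1)$ and $n_0$ such that if $\A\in V$, $A_1=B_1$ and $n\geq n_0$, then on the polydisc $|x-x^0|_\infty\leq\rho$ the function $Z_n$ has no zeros and
\[|F_\A-\log Z_{n+1}+\log Z_n|\leq\theta^n,\]
where the logarithms vanish at $x^0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Consider functions $f\colon\R^2\setminus\{0\}\to\mathbb C$ such that $f(cv)=|c|^\alpha f(v)$ for real $c\neq0$. Let $|f|_\infty$ be the supremum of $|f|$ on unit vectors, and let $[f]$ be its $\frac\alpha2$-H\"older constant there with respect to $d(u,v)=|\det(u,v)|$. Let $\mathscr X$ be the Banach space on which $\|f\|=|f|_\infty+[f]$ is finite, and put $(\LL_{\A,x}f)(v)=\sum_ix_if(A_iv)$.

For unit vectors with $|Au|\leq|Av|$ we have
\begin{align*}
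|f(Au)-f(Av)|&\leq|Au|^\alpha[f]\left(\frac{d(u,v)\det A}{|Au|\,|Av|}\right)^{\alpha/2}+\big(|Av|^\alpha-|Au|^\alpha\big)|f|_\infty\\
&\leq\big((\det A)^{\alpha/2}[f]+2\|A\|^\alpha|f|_\infty\big)d(u,v)^{\alpha/2}.
\end{align*}
Applying this to each $A_\iii$ and summing gives
\begin{equation}\label{eq:ly}
|\LL_{\A,x}^nf|_\infty\leq\Gamma^n|f|_\infty,\qquad\|\LL_{\A,x}^nf\|\leq\Delta^n\|f\|+3\Gamma^n|f|_\infty,
\end{equation}
where $\Delta=\sum|x_i|(\det A_i)^{\alpha/2}$ and $\Gamma=\sum|x_i|\|A_i\|^\alpha$. The unit ball of $\mathscr X$ is compact for $|\cdot|_\infty$, so by Hennion's theorem \cite{Hn} the essential spectral radius is at most $\Delta$.

Fix $x'\in[x^0,x^*]$ and write $\LL=\LL_{\B,x'}$ and $\lambda=\lambda(\B,x')$. We claim that $\Delta<\lambda$ at this point, and that for every $f\in\mathscr X$ the sequence $\lambda^{-n}\LL^nf$ converges pointwise to a multiple of one fixed function, the limit being nonzero for some $f$.

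If $x'=x^0$ then $\Delta=\mu^{\alpha/2}<1=\lambda$ and $(\LL^nf)(v)=f(v_1,\mu^nv_2)\to f(e_1)\psi(v)$, where $\psi(v):=|v_1|^\alpha$. Otherwise $x'$ is positive. Choose the matrices $(\det B_i)^{-1/2}B_i$ with probabilities $x'_i(\det B_i)^{\alpha/2}/\Delta$. They generate an unbounded strongly irreducible group, so their Lyapunov exponent $\chi$ is positive by Furstenberg's theorem \cite{Fu}. Jensen's inequality gives $\lambda\geq e^{\alpha\chi}\Delta>\Delta$. For a strongly irreducible tuple with a hyperbolic product, a theorem of Guivarc'h and Le Page \cite[Theorem A]{GL} provides a positive function $h$ and a probability measure $\nu$ such that $\lambda^{-n}\LL^nf\to\nu(f)h$ for every H\"older continuous $f$. This proves the claim.

The claim shows that the spectral radius of $\LL$ is at least $\lambda>\Delta$. It also shows that the only possible eigenvalue of modulus at least $\lambda$ is $\lambda$ itself, with a one-dimensional eigenspace and no Jordan block. So the spectrum consists of the simple eigenvalue $\lambda$ and a subset of some disc $|z|<r$ with $\Delta<r<\lambda$.

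For $(\A,x)$ near $(\B,x')$ the bounds \eqref{eq:ly} hold with common constants $\Delta<r$ and $\Gamma$, and
\[|(\LL_{\A,x}-\LL)f|_\infty\leq C\big(|x-x'|_\infty+\|\A-\B\|^{\alpha/2}\big)\|f\|.\]
These are the hypotheses of the stability theorem of Keller and Liverani \cite[Theorem 1 and Corollary 1]{KL}. It shows that for $(\A,x)$ near $(\B,x')$ the spectrum of $\LL_{\A,x}$ in $|z|>r$ is a single simple eigenvalue $\Lambda(\A,x)$, which tends to $\lambda$ as $(\A,x)\to(\B,x')$. Since $\LL_{\A,x}$ is linear in $x$, this eigenvalue is holomorphic in $x$. Being the eigenvalue of largest modulus, it does not depend on the choice of $x'$. By compactness of the segment, $F_\A(x):=\log\Lambda(\A,x)$ is defined and bounded on a suitable set $V\times\Omega$, using the principal logarithm.

If $x$ is non-negative then $\Lambda$ is real by uniqueness, and hence positive. Considering its eigenfunction gives $\Lambda\leq\lambda(\A,x)$. The reverse inequality follows by applying $\LL_{\A,x}^n$ to $|v|^\alpha$ and using $\|A\|^\alpha\leq|Ae_1|^\alpha+|Ae_2|^\alpha$. This proves (i).

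In the situation of (ii), $\LL_{\A,x}$ is within $C\rho$ of $\LL_{\B,x^0}$ in operator norm. For small $\rho$, ordinary perturbation theory gives $\Lambda^{-n}\LL_{\A,x}^n=\Pi+O(\theta_1^n)$ uniformly, where $\theta_1<1$ and $\Pi$ is close to the projection $f\mapsto f(e_1)\psi$. Thus
\[Z_n=(\LL_{\A,x}^n\psi)(e_1)=\Lambda^n\big((\Pi\psi)(e_1)+O(\theta_1^n)\big),\qquad|(\Pi\psi)(e_1)-1|\leq\tfrac14,\]
and (ii) follows for any $\theta\in(\theta_1,1)$.
\end{proof}

\subsection{Analytic continuation}
It is well known that analytic continuation along a fixed path preserves polynomial-time computability; see for example \cite{Mu}. We need to know that the loss of precision is only linear.

\begin{lemma}\label{le:extrapolate}
Let $K=12\cdot17^N$, $a\in\R^N$, $r>0$ and $n\geq1$. Let $F$ be holomorphic with $|F|\leq1$ on $|z-a|_\infty<Kr$. Let $Q$ be a polynomial of degree at most $n$ in each variable such that $|Q-F|\leq K^{-n}$ on the grid $a+\frac rn\{0,\ldots,n\}^N$. Then $|Q-F|\leq2^{-n}$ on $|z-a|_\infty\leq2r$.
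\end{lemma}
\begin{proof}
Assume $a=0$ and $r=1$. On $|z|\leq2$ the moduli of the Lagrange polynomials for the nodes $j/n$ have sum at most $\sum_j(3n)^n/(j!(n-j)!)\leq(6e)^n\leq17^n$. By Cauchy's estimates on complex lines, the Taylor polynomial $Q_0$ of $F$ of total degree $n$ satisfies $|F-Q_0|\leq(2/K)^n$ on $|z|_\infty\leq2$. Interpolating $Q-Q_0$ from the grid, we find on this polydisc that
\[|Q-F|\leq17^{nN}\big(K^{-n}+(2/K)^n\big)+(2/K)^n\leq3\cdot6^{-n}\leq2^{-n}.\qedhere\]
\end{proof}

\section{Proof of Theorem \ref{th:tech}}\label{se:tech}

The affinity dimension varies continuously and strictly monotonically when all matrices are multiplied by a common scalar. We may therefore assume that $s:=\dimaff(c_1B_1,\ldots,c_NB_N)$ is rational and different from $1$. Put $\alpha=\min(s,2-s)$, so that $\varphi^s(cA)=|c|^s(\det A)^{(s-\alpha)/2}\|A\|^\alpha$. Let $x_i^*=|c_i|^s(\det B_i)^{(s-\alpha)/2}$ and apply Proposition \ref{pr:spectral}. Note that $F_\B(x^*)=0$.

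We first compute $F_\A(x)$ for rational $(\A,x)$ of $O(b)$ bits near $(\B,x^*)$. For real $\tau$ let $r_i$ have the sign of $c_i$ and satisfy $|r_i|^s(\det A_i)^{(s-\alpha)/2}=e^\tau x_i$. Then
\[P\big((r_iA_i)_{i=1}^N;s\big)=\tau+F_\A(x).\]
There is a rational $\tau_0>0$ such that, for $(\A,x)$ sufficiently near $(\B,x^*)$ and $|\tau|\leq\tau_0$, these tuples lie in a compact subset of $U$ and $|F_\A(x)|<\tau_0$. Shrink $V$ accordingly. On compact subsets of $U$ the pressure is decreasing and uniformly Lipschitz in $s$.

Round each $r_i$ to within $2^{-b'}$, which changes the pressure by $O(2^{-b'})$, and ask for the dimension of the resulting tuple to within $2^{-b'}$. If the answer is at least $s$ then $\tau+F_\A(x)\geq-C2^{-b'}$. Otherwise $\tau+F_\A(x)\leq C2^{-b'}$. Bisection in $\tau$ therefore finds $F_\A(x)$ to within $O(2^{-b'})$ using $O(b')$ queries of size $O(b+b')$.

Next fix a small rational $r>0$ and rational points $a_0,\ldots,a_J=x^0$ with $|a_{j+1}-a_j|_\infty\leq r$. Choose them so that the preceding step applies on $a_0+[0,r]^N$, and so that the polydisc of radius $Kr$ about each $a_j$ lies in $\Omega$. Apply Lemma \ref{le:extrapolate}, with $F_\A$ divided by its uniform bound, at $a_0,\ldots,a_J$ in turn. The interpolating polynomial at $a_j$ supplies the grid values needed at $a_{j+1}$, and each step divides the number of correct digits by a constant. Since $J$ and $N$ are fixed, we can obtain in polynomial time, from queries of size $O(b)$, a polynomial within $2^{-b-1}r^\ell$ of $F_\A$ on $|x-x^0|_\infty\leq r$.

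Put $x=(1,\xi)$ with $\xi=(x_2,\ldots,x_N)$, and write $[\xi^\kk]$ for the Taylor coefficient at $\xi=0$. By Cauchy's estimates we have computed $[\xi^\kk]F_\A$ to within $2^{-b-1}$. With $n=\ell^3$ and $\ell$ large, Proposition \ref{pr:spectral}(ii) shows that this coefficient is within $\theta^n\rho^{-\ell}\leq2^{-b-1}$ of
\begin{equation}\label{eq:coef}[\xi^\kk](\log Z_{n+1}-\log Z_n).\end{equation}
Write $Z_n=Z_n^0+x_NZ_n^1+O(x_N^2)$. The term of $\log Z_n$ which is linear in $x_N$ is $x_NZ_n^1/Z_n^0$. Hence \eqref{eq:coef} equals $\Phi_\kk(\A)$ if we define
\[\gamma_\iii:=\pm[\xi^{\kk-\kappa(\iii)}]\frac1{Z^0_{|\iii|}},\]
with the plus sign when $|\iii|=n+1$ and the minus sign when $|\iii|=n$. These numbers do not involve $A_N$. This proves (iii), and (ii) holds because $Z_n^0(x^0)=1$ for every $n$.

Finally, since $\|A_1\|=1$ we have $|Z_n^0-1|\leq(1+C|\xi|_\infty)^n-1\leq\frac12$ for $|\xi|_\infty\leq1/(3Cn)$, and similarly for $n+1$. Thus $|\gamma_\iii|\leq2(3C(n+1))^\ell$. Also $\#W_\kk\leq2(N(n+1))^\ell$, and (i) follows.\qed

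\section{Proof of Theorem \ref{th:main}}\label{se:main}

\subsection{Dominated tuples}
A dominated tuple has a multicone \cite{ABY}: a finite union $M$ of open projective intervals with disjoint closures, with $\overline M\neq\mathbb{RP}^1$, such that every $A_i$ maps $\overline M$ into $M$. After a rational change of basis and a small adjustment, $M$ is bounded and has rational endpoints in the chart $y\mapsto(y,1)^\top$. Write $A_\iii(y,1)^\top=g_\iii(y)(f_\iii(y),1)^\top$. For $s\in[0,2]$ and $\alpha=\min(s,2-s)$ define
\[(\mathscr Mu)(y)=\sum_i(\det A_i)^{(s-\alpha)/2}|g_i(y)|^\alpha u(f_i(y)).\]
All estimates below are uniform in $s$ and on a neighbourhood of the given tuple.

The affine function $g_\iii$ has no zero on $\overline M$, and $f_\iii$ is uniformly bounded there. Hence $|g_\iii|$ is comparable to $\|A_\iii\|$ on compact subsets of $M$. By domination the maps $f_\iii$ contract such subsets exponentially. So on the limit set $\mathscr M$ is the Ruelle operator of a uniformly H\"older potential on the full shift, with pressure $P(\A;s)$. If $y_0$ is the attracting fixed point of $f_1$, the Ruelle--Perron--Frobenius theorem \cite{Bo} gives, for some $\theta<1$,
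\[(\mathscr M^{n+1}1)(y_0)/(\mathscr M^n1)(y_0)=e^{P(\A;s)}+O(\theta^n).\]

Let $\mathcal D$ be the union of the complex discs whose diameters are the components of $M$. Each $f_i$ maps $\overline{\mathcal D}$ into $\mathcal D$, and each $|g_i|^\alpha$ extends holomorphically to $\mathcal D$. If $\Pi_h$ truncates the Taylor series on each disc at degree $h$, Cauchy's estimates give $\|\mathscr M-\mathscr M\Pi_h\|=O(e^{-ch})$ on $H^\infty(\mathcal D)$. To obtain $b$ digits of $P(\A;s)$ we may therefore take $n,h=O(b)$ and replace $\mathscr M$ by $\mathscr M\Pi_h$. This requires only powers of a matrix of order $O(b)$, whose entries are Taylor coefficients of explicit elementary functions, and so takes polynomial time. The difference quotients of $P(\A;\cdot)$ are negative and bounded away from zero, so bisection in $s$ proves Theorem \ref{th:main}(i).

\subsection{A hard configuration}
Define
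\[H=\begin{pmatrix}1&0\\0&\frac12\end{pmatrix},\qquad G_0=\begin{pmatrix}1&-2\\1&-1\end{pmatrix},\qquad T=G_0HG_0^{-1}=\begin{pmatrix}0&1\\-\frac12&\frac32\end{pmatrix}.\]
The matrices $H$ and $T$ are hyperbolic and have no common eigenline, so every tuple containing both is strongly irreducible. We will use the elementary inequality
\begin{equation}\label{eq:cusp}
\big||a+h|^\alpha-|a|^\alpha\big|\leq\min\big(|h|^\alpha,\ |h|\,|a|^{\alpha-1}\big)\qquad(a,h\in\R),
\end{equation}
in which the second bound is omitted when $a=0$.

\begin{proposition}\label{pr:six}
If $\B$ is adapted to $U$, $B_1=\cdots=B_5=H$ and $B_N=T$, then $U$ is hard.
\end{proposition}
\begin{proof}
Apply Proposition \ref{pr:digits} to the given formula. For $0\leq\delta\leq1$ let $\A^\delta$ agree with $\B$ except that
\[A_{j+1}=\begin{pmatrix}1&0\\2^{-10L}d_j&\frac12\end{pmatrix}\quad(0\leq j\leq4),\qquad A_N=\begin{pmatrix}2^{-11L}(\delta-t)&1\\-\frac12&\frac32\end{pmatrix}.\]
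Then $A_1=H$, and $\A^\delta\in V$ for large $L$. Apply Theorem \ref{th:tech} with $\ell=2L$ to each of the $(p+1)(q+1)$ contents $\kk$ which have $k_2+k_3=p$, $k_4+k_5=q$, $k_N=1$ and all other entries zero.

A word in $W_\kk$ has the form $\iii=\iii'Nj_0j_1\cdots j_r$, where all letters other than $N$ are at most $5$. Put $\omega_{L-i}=j_i-1$ for $0\leq i\leq r$, and let the other entries of $\omega$ be zero. Then $\omega$ is an expansion. Since $e_1^\top A_{\iii'}=e_1^\top$, we have
\[a(\iii)=2^{-11L}(\val\omega-t+\delta).\]
If $\omega$ is a solution then it uses all of the available letters $2,\ldots,5$, so $\kappa(\iii)=\kk$ and $\iii'$ consists of ones. The words belonging to this solution are obtained by padding one fixed word with ones on either side. There is exactly one more of them of length $\ell^3+1$ than of length $\ell^3$, so their coefficients $\gamma_\iii$ have sum $1$. For every other word $|\val\omega-t|\geq1$.

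Let $n_\kk$ be the number of solutions belonging to $\kk$. By \eqref{eq:cusp},
\[\Big|2^{11L\alpha}\big(\Phi_\kk(\A^\delta)-\Phi_\kk(\A^0)\big)-n_\kk\delta^\alpha\Big|\leq\ell^{C\ell}\delta.\]
Take $\delta$ to be the largest power of two for which the right-hand side is at most $\delta^\alpha/10$. Then $\log(1/\delta)=O(L\log L)$, and $O(L\log L)=O(m\log^3m)$ digits of the two values of $\Phi_\kk$ determine the integer $n_\kk$. The number of satisfying assignments is $\sum_\kk n_\kk$.
\end{proof}

\subsection{Non-dominated tuples}
It remains to find this configuration inside $\mathcal U$. We use the following standard fact.

\begin{lemma}\label{le:dense}
Let $N_0\geq2$ and suppose that some product of $A_1,\ldots,A_{N_0}\in GL_2^+(\R)$ is elliptic. After an arbitrarily small perturbation, this product has infinite order in $PSL_2(\R)$ and the semigroup generated is dense in $PSL_2(\R)$. Consequently, for any $X,M\in GL_2^+(\R)$ there are words $\mathtt u$ and scalars $c$ with $cA_{\mathtt u}^{-1}M$ arbitrarily close to $X$.
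\end{lemma}
\begin{proof}
First arrange that $A_1A_2\neq\pm A_2A_1$. If $\iii$ is the elliptic word, the rational function $(\tr A_\iii)^2/\det A_\iii$ is less than $4$ at our tuple and equals $4$ when every $A_i$ is the identity. It is therefore nowhere locally constant, and a further perturbation gives infinite order. The closure of the semigroup now contains a conjugate $K$ of $PSO(2)$. By the singular value decomposition $g^{-1}\in KgK$ for every $g$, so the closure is a group. It is not abelian and $K$ is a maximal subgroup, so it is all of $PSL_2(\R)$. For the last assertion take $A_{\mathtt u}$ projectively close to $MX^{-1}$.
\end{proof}

Suppose that $\mathcal U$ contains a non-dominated tuple. By Avila's theorem and Lemma \ref{le:dense} it contains a tuple with an elliptic product of infinite projective order. Passing to an iterate and relabelling, we find $\A\in\mathcal U$ with $N\geq5$ and $A_1$ elliptic. Apply Lemma \ref{le:dense} to $(A_1,A_2)$. Without leaving $\mathcal U$ we may replace $A_3,A_4,A_5$ by multiples of $A_{\mathtt u_3}^{-1}H$, $A_{\mathtt u_4}^{-1}G_0$ and $A_{\mathtt u_5}^{-1}G_0^{-1}$, where the $\mathtt u_i$ are words in $1$ and $2$. Keeping these words and formulas, we may also perturb the scalars and the other matrices so that the whole tuple is rational.

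The words $\mathtt a=\mathtt u_33$, $\mathtt g=\mathtt u_44$ and $\mathtt h=\mathtt u_55$ now represent multiples of $H$, $G_0$ and $G_0^{-1}$. The six words
\[(\mathtt{gh})^i\mathtt a(\mathtt{gh})^{4-i}\quad(0\leq i\leq4),\qquad\mathtt{gah}(\mathtt{gh})^3\]
have a common length $k$. They are distinct, as one sees by deleting the letters $1$ and $2$. The first five represent multiples of $H$ and the last a multiple of $T$. The $k^{\mathrm{th}}$ iterate belongs to $\mathcal U$, and after relabelling Proposition \ref{pr:six} applies to each of its neighbourhoods. This proves Theorem \ref{th:main}(ii).\qed

\section{Proof of Theorem \ref{th:everywhere}}\label{se:everywhere}

We can no longer pass to an iterate, so the five digits must be represented by words, whose letters may then be rearranged. We control the rearranged words by a freeness argument and a random choice of two matrices. Put $N_0=N-7$ and denote the last seven letters by $\mathtt x_0,\ldots,\mathtt x_4,\mathtt S,\mathtt T$, where $\mathtt T=N$.

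\subsection{Choice of the adapted tuple}
\begin{lemma}\label{le:base}
Let $U\subseteq\mathcal R_N$ be open and nonempty. After relabelling and a rational change of basis there exist a tuple $\B$ adapted to $U$, a matrix $G\in GL_2(\Q)$ and words $\mathtt u_0,\ldots,\mathtt u_4$ in $1,\ldots,N_0$ such that, with $D=G\diag(1,2)G^{-1}$ and $\mathtt d_j=\mathtt u_j\mathtt x_j$:
\begin{enumerate}[(i)]
\item $B_{\mathtt d_j}=D$ for every $j$.
\item If $L\geq1$, $\jjj$ contains neither $\mathtt S$ nor $\mathtt T$, and $B_\jjj\propto D^L$, then $\jjj$ is a concatenation of $L$ of the words $\mathtt d_j$.
\item $e_1^\top B_{\mathtt T}Ge_2=0$, and $B_{\mathtt S}e_1$ is not parallel to $Ge_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $\A\in U$ such that $A_1$ is hyperbolic and $A_1,\ldots,A_{N_0}$ satisfy the conclusion of Lemma \ref{le:dense}. If $E\in GL_2(\R)$, then some neighbourhood of $E^{-1}\A E$ lies in $E_1^{-1}UE_1$ for a rational $E_1$ close to $E$. We may therefore assume that $A_1\propto\diag(1,\mu)$ with $0<\mu<1$. Choose a real $G$ for which $\A$ satisfies (iii). Then choose the words $\mathtt u_j$ so that we remain in $U$ on replacing each $A_{\mathtt x_j}$ by a multiple of $A_{\mathtt u_j}^{-1}D$. This remains true when $G$, $\mu$ and the other matrices are slightly perturbed.

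Now consider data $(G,\mu,B_2,\ldots,B_{N_0})$ over the $2$-adic field $\Q_2$, and put $B_1=\diag(1,\mu)$. Let $\mathcal O$ be the set of lines spanned by the vectors $G(1,y)^\top$ with $|y|_2=1$. We require that $\mathcal O$ contain disjoint nonempty compact open sets $\mathcal O_i^\pm$, $1\leq i\leq N_0$, such that $B_i$ maps the complement of $\mathcal O_i^-$ into $\mathcal O_i^+$. This is an open condition. It can be met by choosing $G$ so that $\mathcal O$ contains the coordinate axes, giving the $B_i$ distinct eigenlines in $\mathcal O$, and making the ratios of their eigenvalues small.

Since $\Q$ is dense in $\R\times\Q_2$, there are rational data which satisfy this condition and are as close as we wish to the real data above. Put $B_{\mathtt x_j}=B_{\mathtt u_j}^{-1}D$, and choose rational $B_{\mathtt S},B_{\mathtt T}$ close to $A_{\mathtt S},A_{\mathtt T}$ which satisfy (iii).

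Every nonempty reduced word in the $B_i^{\pm1}$, $i\leq N_0$, maps the complement of $\mathcal O$ into $\mathcal O$. Every nonzero power of $D$ maps $\mathcal O$ into its complement. By the ping-pong lemma $B_1,\ldots,B_{N_0},D$ freely generate a free subgroup of $PGL_2(\Q)$. This group is not virtually solvable, so $\B$ is strongly irreducible and hence adapted to $U$.

To prove (ii) write $\jjj=\jjj_1\mathtt x_{j_1}\cdots\jjj_r\mathtt x_{j_r}\jjj_{r+1}$, where the $\jjj_i$ are possibly empty words in $1,\ldots,N_0$. Then
\[B_\jjj=(B_{\jjj_1}B_{\mathtt u_{j_1}}^{-1})D\cdots(B_{\jjj_r}B_{\mathtt u_{j_r}}^{-1})DB_{\jjj_{r+1}}.\]
No occurrence of $D$ can cancel. So $B_\jjj\propto D^L$ forces $r=L$, $\jjj_i=\mathtt u_{j_i}$ for $i\leq r$, and $\jjj_{r+1}$ empty.
\end{proof}

\subsection{The reduction}
Apply Proposition \ref{pr:digits} to the given formula. In what follows $C$ denotes constants depending only on $U$ and the data of Lemma \ref{le:base}. The constants $K_1,K_2,\ldots$ are large integers, each chosen after its predecessors, and $L$ is large compared with all of them. Let $\varepsilon=L^{-K_3L}$, let $A_i=B_i$ for $i\leq N_0$, and put
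\[A_{\mathtt x_j}=B_{\mathtt u_j}^{-1}G\begin{pmatrix}1&0\\\varepsilon d_j&2\end{pmatrix}G^{-1},\qquad R=G\begin{pmatrix}1&0\\\varepsilon t&2^L\end{pmatrix}G^{-1}.\]
For $\omega$ supported in $[0,L)$, the word $\mathtt d_\omega:=\mathtt d_{\omega_0}\cdots\mathtt d_{\omega_{L-1}}$ satisfies
\begin{equation}\label{eq:dw}A_{\mathtt d_\omega}=G\begin{pmatrix}1&0\\\varepsilon\val\omega&2^L\end{pmatrix}G^{-1}.\end{equation}

Let $Q\subset\R^6$ be a small fixed cube with dyadic vertices, containing the point formed by the two columns of $B_{\mathtt S}$ and the second row of $B_{\mathtt T}$. For $z=(v,v',u')\in Q$ and small $\delta\geq0$ let $A_{\mathtt S}$ have columns $v,v'$, and let $A_{\mathtt T}$ have rows $u+\delta2^{-L}Rv$ and $u'$, where
\[u=c\,2^{-L}(Rv)^\perp\]
and $\perp$ denotes rotation by a right angle. We have $2^{-L}R\to G\diag(0,1)G^{-1}$ as $L\to\infty$. By Lemma \ref{le:base}(iii) we can fix a nonzero rational $c$ so that, for $v=B_{\mathtt S}e_1$, the vector $u$ tends to the first row of $B_{\mathtt T}$. The resulting tuple $\A^{z,\delta}$ then lies in $V$, and $\beta:=2^{-L}|Rv|^2\geq1$.

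Let $\kk$ range over the contents of the words $\mathtt{Td}_\omega\mathtt S$ for which $\omega$ has exactly $p$ entries in $\{1,2\}$ and $q$ in $\{3,4\}$. There are $(p+1)(q+1)$ such contents, and we apply Theorem \ref{th:tech} to them with $\ell$ a fixed multiple of $L$. If a word $\iii\in W_\kk$ contains some $\mathtt{Td}_\omega\mathtt S$, then counting the letters $\mathtt x_j$ shows that this subword already has content $\kk$, so the other letters of $\iii$ are ones. Call $\iii$ \emph{exact} if this happens with $\omega$ a solution. In that case $a(\iii)=\beta\delta$ by \eqref{eq:dw}.

Every $\iii\in W_\kk$ has one of the forms
\[\iii'\,\mathtt T\,\jjj\,\mathtt S\,\iii'',\qquad\iii'\,\mathtt S\,\jjj\,\mathtt T\,\iii'',\qquad\iii'\,\mathtt T\,\iii'',\]
with no further occurrence of $\mathtt S$ or $\mathtt T$. Put $l=A_{\iii'}^\top e_1$, $r=A_{\iii''}e_1$ and $M=A_\jjj$, with $M=I$ in the third case. These do not depend on $z$ or $\delta$, and their norms are at most $C^L$ because $\|A_1\|=1$. Let $w(\iii)=|l|\,\|M\|\,|r|$. The value of $a(\iii)$ at $\delta=0$ is a polynomial $f_\iii(z)$ of degree at most two, and
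\begin{equation}\label{eq:move}|a(\iii)-f_\iii(z)|\leq C\delta w(\iii).\end{equation}
Write $\|f_\iii\|$ for the largest modulus of its coefficients.

\begin{lemma}\label{le:nondeg}
Given $K_1$, the constants $K_3$ and $K_4$ can be chosen so that every non-exact $\iii\in W_\kk$ with $w(\iii)\geq L^{-K_1L}$ satisfies $\|f_\iii\|\geq L^{-K_4L}$.
\end{lemma}
\begin{proof}
The linear map $v\mapsto u$, the matrix $R$ and their inverses have norm at most $C^L$. For the second and third forms we have respectively
\[f_\iii=(l\cdot v,\ l\cdot v')\,M\,(u\cdot r,\ u'\cdot r)^\top,\qquad f_\iii=l_1(u\cdot r)+l_2(u'\cdot r).\]
The terms belonging to different entries of $M$ in the former expression involve disjoint sets of monomials, as do the two terms of the latter. Each term is a constant multiple of a linear form or of a product of two. Hence $\|f_\iii\|\geq C^{-L}w(\iii)$, which suffices.

For the first form,
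\[f_\iii=l_1r_1\,u^\top Mv+l_1r_2\,u^\top Mv'+l_2r_1\,u'^\top Mv+l_2r_2\,u'^\top Mv',\]
and again the four terms involve disjoint sets of monomials. The last three bilinear forms each have a coefficient of modulus at least $C^{-L}\|M\|$. The quadratic form $u^\top Mv$ equals $\pm c2^{-L}(\det R)\det(v,R^{-1}Mv)$, and the largest coefficient of $\det(v,Xv)$ is comparable to $\dist(X,\R I)$. Therefore
\[\|f_\iii\|\geq C^{-L}|l|\,|r|\dist(M,\R R).\]
Both $|l|\,|r|$ and $\|M\|$ are at least $C^{-L}L^{-K_1L}$, so it remains to bound this distance from below.

Suppose first that $\jjj$ contains at least $K_2L\log L$ ones. Then $\det M\leq C^L\mu^{K_2L\log L}$, so $\sigma_2(M)\leq L^{-L}\|M\|$ if $K_2$ is large enough. Since $\sigma_2(R)\geq C^{-L}\|R\|$ and singular values are $1$-Lipschitz, we obtain $\dist(M,\R R)\geq C^{-L}\|M\|$ with a larger $C$.

Suppose next that $\jjj$ contains fewer ones than this, and that $B_\jjj\not\propto D^L$. Regard these two matrices as vectors in $\Q^4$. Some $2\times2$ minor of the pair is nonzero. Both are products of $O(K_2L\log L)$ fixed rational matrices, so this minor has modulus at least $L^{-CK_2L}$. Moreover $\|M-B_\jjj\|$ and $\|R-D^L\|$ are at most $C^L\varepsilon$. If $K_3$ is large enough, the corresponding minor of $(M,R)$ is thus at least half as large. Hence $\dist(M,\R R)\geq C^{-L}L^{-CK_2L}$.

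Finally suppose that $B_\jjj\propto D^L$. By Lemma \ref{le:base}(ii) we have $\jjj=\mathtt d_\omega$, and $\omega$ is an expansion because $\kappa(\iii)\leq\kk$. It is not a solution, so $|\val\omega-t|\geq1$, and \eqref{eq:dw} gives $\dist(M,\R R)\geq C^{-L}\varepsilon$.
\end{proof}

For a nonzero polynomial $f$ of degree at most two, the proportion of $Q$ on which $|f|\leq\eta\|f\|$ is at most $C\eta^{1/2}$ \cite{CW}. The sets $W_\kk$ together contain at most $L^{CL}$ words. So for large $K_5$, a uniformly random $z\in Q$ satisfies, with probability at least $2/3$, the inequality $|f_\iii(z)|\geq2L^{-K_5L}$ for all of the words in Lemma \ref{le:nondeg} at once. Each $f_\iii$ is $C^L$-Lipschitz on $Q$, so rounding $z$ down to $O(L\log L)$ bits leaves $|f_\iii(z)|\geq L^{-K_5L}$. The algorithm samples this rounded point.

As in Proposition \ref{pr:six}, the coefficients $\gamma_\iii$ of the exact words belonging to one solution have sum $1$. Let $n_\kk$ be the number of solutions belonging to $\kk$. For the non-exact words we use \eqref{eq:move}, together with the first bound in \eqref{eq:cusp} when $w(\iii)<L^{-K_1L}$ and the second otherwise. This gives
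\[\big|\Phi_\kk(\A^{z,\delta})-\Phi_\kk(\A^{z,0})-n_\kk(\beta\delta)^\alpha\big|\leq L^{CL}\big(\delta^\alpha L^{-\alpha K_1L}+\delta L^{K_5L}\big).\]
Here $C$ does not depend on the $K_i$, so we may suppose from the outset that $\alpha K_1>C+1$. With $\delta=L^{-K_6L}$ and $K_6$ large, the right-hand side is less than $\delta^\alpha/10$. The number $\beta\geq1$ is known, and all matrix entries have $O(L\log L)$ bits. Theorem \ref{th:tech}(iii) therefore determines every $n_\kk$ from queries of size $O(m\log^3m)$. Theorem \ref{th:everywhere} follows by summing over $\kk$.\qed

\subsection{Proof of Corollary \ref{co:baire}}
We adopt the usual convention that a request for $j$ digits of an entry costs time $j$, and may be answered by any multiple of $2^{-j}$ at distance strictly less than $2^{-j}$ from that entry. For an algorithm and an integer $K$, let $\mathcal F$ be the set of $\A\in\mathcal R_N$ for which, for all $b\geq2$, every run gives a correct answer within $K\exp(b/\log^4b)$ steps. A finite run which is valid for one tuple is valid for all nearby tuples, and $\dimaff$ is continuous \cite{FS}. Hence $\mathcal F$ is closed in $\mathcal R_N$. If it had interior, Theorem \ref{th:everywhere} would give a randomised algorithm for satisfiability with running time $\exp(o(m))$. The fast tuples in $\mathcal R_N$ are thus covered by countably many nowhere dense sets.

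Suppose that $\mathcal U$ contains a non-dominated tuple. By Avila's theorem and Lemma \ref{le:dense} it contains a tuple with a hyperbolic product and an elliptic product of infinite projective order. A suitable iterate lies in some $\mathcal R_N$. By Baire's theorem the nonempty open set $\mathcal U\cap\mathcal R_N$ contains a tuple which is not fast.\qed

\section{Examples and remaining cases}\label{se:examples}

\subsection{Example 1: self-affine Cantor sets with six maps}
Let $U\subset\mathcal C_6$ be a neighbourhood of $\frac1{40}(H,H,H,H,H,T)$ on which every $\|A_i\|$ is less than $\frac1{20}$, and on which $A_1$ and $A_6$ are hyperbolic with no common eigenline. By Proposition \ref{pr:six}, $U$ is hard.

For $\A\in U$ the six maps $x\mapsto A_ix+(i,0)^\top$ send the closed disc of radius $7$ about the origin to pairwise disjoint subsets of its interior, so the system is strongly separated. Its normalised linear parts generate a non-compact, strongly irreducible group. Under these conditions the Hausdorff dimension of the attractor equals $\dimaff\A$ by \cite[Theorem 1.1]{BHR}. This proves Theorem \ref{th:hausdorff}.

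\subsection{Example 2: iterates of a given system}
Let $\A\in\mathcal C$ have both an elliptic and a hyperbolic product, and let $k\geq4$ be a common multiple of their lengths. The $k^{\mathrm{th}}$ iterate has one entry which is hyperbolic and another which is elliptic or scalar. Each of its neighbourhoods therefore meets $\mathcal R_{N^k}$, and is hard with randomisation.

\subsection{Remaining cases}
We have not proved that every neighbourhood of every non-dominated tuple is hard. Our constructions need spare matrices, which come either from iteration or from the definition of $\mathcal R_N$, and in particular they do not treat pairs. We have also not proved the dichotomy for determinants of mixed sign or in higher dimensions, where our argument would need a substitute for Avila's theorem. Finally, our lower bounds are compatible with methods whose cost is a power of the reciprocal of the error, as one might hope for from the discretisation scheme in \cite[\S8]{Mo}.

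\end{document}
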